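\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\tX}{{\widetilde{\mathcal{X}}}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\sC}{\mathscr{C}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{A short proof of the convergence rate of particle systems towards
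non-local models with anomalous diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $N$ moderately interacting particles driven by independent stable
L\'evy processes. Simon and Olivera proved that their mollified empirical
measure converges, at an explicit rate and in a Bessel potential norm, to the
solution of a non-local equation with singular drift. We give a short,
self-contained proof of this theorem. The drift term is bounded pathwise and
linearly in the error, so that no a priori estimate on the particle density is
needed. The noise term is bounded by using the scalar Burkholder--Davis--Gundy
inequality in both directions, so that no quadratic variation has to be
computed. A single Gronwall inequality then covers both classes of kernels in
the theorem. The argument also removes a moment assumption on the initial data
and a loss in the exponent.
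\end{abstract}

\vspace{0.3cm}
\noindent{\bf MSC2020 subject classification:} 60K35, 60H10, 60G52, 35R11.

\section{Introduction}

This paper concerns the particle approximation of the scalar equation
\begin{equation}\label{eq:PDE}
\partial_t u-\cL u+\dv\big(u\,K(u)\big)=0,\qquad (t,x)\in[0,T]\times\RR^d,
\end{equation}
where $\cL$ generates a symmetric $\sigma$-stable process, $\sigma\in(1,2)$, and
$K$ is a linear, possibly singular, operator from functions to vector fields.
The subcritical surface quasi-geostrophic equation and the fractional
Keller--Segel equation are of this form.

The positions $X^{1,N}_t,\dots,X^{N,N}_t\in\RR^d$ of the particles solve
\begin{equation}\label{eq:SDE}
\dd X^{i,N}_t=\bF\big(K(u^N_t)(X^{i,N}_t)\big)\,\dd t+\dd L^i_t,
\qquad u^N_t:=V^N\ast\mu^N_t,
\end{equation}
where:
\begin{itemize}
\item $\mu^N_t:=\frac1N\sum_{i=1}^N\delta_{X^{i,N}_t}$ is the empirical measure,
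and $V^N$ is a mollifier at scale $N^{-\beta}$;
\item the $L^i$ are independent L\'evy processes with generator $\cL$;
\item $\bF$ is a bounded cut-off function which leaves the limiting drift $K(u)$
unchanged.
\end{itemize}
Simon and Olivera \cite[Theorem 2.6]{SO} proved that, for an explicit
$\varrho>0$,
\[
\sup_{t\in[0,T]}\EE\big[\|u^N_t-u_t\|_\tX\big]
\leq C\,\EE\big[\|u^N_0-u_0\|_\tX\big]+cN^{-\varrho}.
\]
They treat two classes of operators $K$. In \textbf{Case 1}, $\|f\|_\tX$ is the
Bessel potential norm $\|f\|_{\alpha,p}$. In \textbf{Case 2}, it is their
\emph{distorted norm} $\|f\|_{\alpha,p}+\|K(f)\|_{\LL^p}$.

\bigskip

Our contribution is a simpler proof of this estimate. Like \cite{SO}, we write
the error $u^N-u$ in mild form, which leaves a drift term and a noise term to be
bounded. We treat both differently.
\begin{itemize}
\item \emph{The drift term.} In \cite{SO} a commutator is estimated through the
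H\"older norm of the random field $K(u^N)$. The resulting bound is quadratic in
$u^N$. It calls for moment bounds on $u^N$ that are uniform in $N$, which need a
Gronwall argument and an initial assumption of their own \cite[Lemma 4.1]{SO}.
We compare the drift of each particle directly with the deterministic field
$K(u)$. The discrepancy is small, and it is also bounded because of the cut-off.
We use the first property where it multiplies $u$ and the second where it
multiplies $u^N-u$. This gives a linear, pathwise bound (Lemma~\ref{lem:flux}).

\item \emph{The noise term.} In \cite[Lemmas 4.2 and 4.3]{SO} one passes to an
$\LL^2$-based Sobolev space, separates small and large jumps, and controls the
small ones by maximal functions and smoothing. In Case 2 this is repeated in a
homogeneous space of negative order. We observe that the noise contributed by
\emph{one} particle is a signed measure of bounded total variation, as can be
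read off from the equation. Since different particles never jump together,
averaging gains a factor $N^{-1/2}$ (Lemma~\ref{lem:noise}). The bound holds
after convolution with any function of $\LL^p$, so it serves for both norms.
\end{itemize}
No result of \cite{SO} is used. We rely on It\^o's formula, the
Burkholder--Davis--Gundy (BDG) inequality for real martingales, and the textbook
facts on Sobolev spaces listed in Section~\ref{sec:notation}.

\subsection*{Related works}

Moderately interacting diffusions go back to Oelschl\"ager \cite{Oel}; see also
Jourdain and M\'el\'eard \cite{JM}. The study of $u^N$ through its mild equation
is due to Flandoli, Leimbach and Olivera \cite{FLO}, and was adapted to stable
noise in \cite{SO18}. Olivera, Richard and Toma\v{s}evi\'c \cite{ORT} made the
method quantitative for Brownian particles with singular kernels. From these
works and from \cite{SO} we keep the overall scheme: the mild formulation, the
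cut-off, the use of H\"older regularity at the scale of the mollifier, and a
singular Gronwall inequality. The distorted norm, and the reason why it closes
the estimate in Case 2, belong to \cite{SO}.

Among later works, the closest is that of Hao, Jabir, Menozzi, R\"ockner and
Zhang \cite{HJMRZ}, on kinetic systems with isotropic stable noise,
distributional kernels and independent initial data. There, as in \cite{ORT},
the noise is estimated by martingale inequalities in Banach spaces. Cazacu,
Richard and Toma\v{s}evi\'c \cite{CRT} obtain rates that are uniform in time for
confined Brownian particles. A pathwise treatment of the noise in the mild
equation, by rough paths, was given earlier by Bechtold and Coppini \cite{BC}.

Our two lemmas rest on classical principles. Asking for regularity of the limit
only is the usual device of weak--strong stability, and a splitting around the
limiting drift appears for instance in \cite{KOS}, for the unmollified measure.
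The averaging step in Lemma~\ref{lem:noise} is a martingale form of the
Marcinkiewicz--Zygmund inequality. What is new, to our knowledge, is their use
to dispense with the a priori bound and with the jump estimates.

\subsection*{Outline of the paper}

Section~\ref{sec:results} contains the assumptions, the theorem and some
examples. Section~\ref{sec:prelim} collects the facts we need on the stable
semi-group and sets up the mild equation. The theorem is proved in
Section~\ref{sec:proof}, from two lemmas whose proofs form
Appendix~\ref{sec:app}.

\section{Main result and examples of applications}\label{sec:results}

\subsection{Some notations}\label{sec:notation}

We use the same symbols for norms of scalar and of vector-valued functions on
$\RR^d$. Let $1<p<\infty$.
\begin{itemize}
\item For $\gamma\in(0,1)$ we set
$\|f\|_{\sC^\gamma}:=\|f\|_{\LL^\infty}
+\sup_{x\neq y}|f(x)-f(y)|/|x-y|^\gamma$.
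\item The Bessel potential space $\HH^s_p$ has the norm
$\|f\|_{s,p}:=\|(I-\Delta)^{s/2}f\|_{\LL^p}$. The interpolation inequality and
the Sobolev embedding (see \cite{Triebel}) read
\begin{align}
\|f\|_{\LL^p}\leq\|f\|_{s,p}
&\leq C\|f\|_{\LL^p}^{1-s}\big(\|f\|_{\LL^p}+\|\nabla f\|_{\LL^p}\big)^{s},
&&0\leq s\leq1,\label{eq:interp}\\
\|f\|_{\sC^{s-d/p}}&\leq C\|f\|_{s,p},&&\tfrac dp<s\leq1.\label{eq:sobolev}
\end{align}
\item For $f\in\LL^p$, the quantities $\|\nabla f\|_{\LL^p}$ and
$\|(-\Delta)^{1/2}f\|_{\LL^p}$ are equivalent, because the Riesz transforms are
bounded on $\LL^p$ (see \cite{Stein}).
\item The total variation of a signed measure $\pi$ is $\|\pi\|_{\rm TV}$.
Young's inequality gives
$\|f\ast\pi\|_{\LL^p}\leq\|f\|_{\LL^p}\|\pi\|_{\rm TV}$.
\end{itemize}

\subsection{Setting and hypothesis}

We work on a filtered probability space
$(\Omega,\mathcal F,(\mathcal F_t)_{t\geq0},\PP)$. The $L^i$ are independent
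$(\mathcal F_t)$-L\'evy processes with a common non-degenerate symmetric
$\sigma$-stable law, $\sigma\in(1,2)$; see Section~\ref{sec:levy}.

\begin{assumption}\label{assump}\leavevmode
\begin{enumerate}
\item \emph{(Interaction potential)} $V^N(x)=N^{d\beta}V(N^\beta x)$, where
$V\in C_0^\infty(\RR^d)$ is a probability density.
\item \emph{(Initial condition)} The positions $X^{i,N}_0$ are
$\mathcal F_0$-measurable.
\item \emph{(Linear operator)} For some $2<p<\infty$ and
$\frac dp<\lambda\leq\alpha<\sigma-1$, the operator $K$ is linear and bounded
from $\cX$ to $\HH^\lambda_p$, in one of the following settings.

\emph{\textbf{Case 1.}} $\cX=\HH^\alpha_p$.

\emph{\textbf{Case 2.}} $\cX=\LL^1\cap\LL^p$, and $K$ is a convolution operator
such that
\begin{equation}\label{eq:gradK}
\|\nabla K(f)\|_{\LL^p}\leq C\|f\|_{\LL^p},\qquad f\in\cX
\end{equation}
(equivalently, with $(-\Delta)^{1/2}$ in place of $\nabla$).
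\item \emph{(Relation between parameters)}
$0<\beta<\dfrac1{2(d+\alpha-d/p)}$.
\end{enumerate}
\end{assumption}

\begin{definition}
A mild solution of \eqref{eq:PDE} on $[0,T]$ is a function $u\in C([0,T];\cX)$
such that
\begin{equation}\label{eq:mildu}
u_t=e^{t\cL}u_0-\int_0^t\dv e^{(t-s)\cL}\big(u_sK(u_s)\big)\,\dd s,
\qquad 0\leq t\leq T.
\end{equation}
\end{definition}

We fix such a solution. By \eqref{eq:sobolev}, $K(u)$ is bounded on
$[0,T]\times\RR^d$. The cut-off may be any function $\bF:\RR^d\to\RR^d$ such that
\begin{equation}\label{eq:F}
\bF\text{ is bounded and Lipschitz,}\qquad
\bF(K(u_t))=K(u_t)\quad\text{for all }t\in[0,T].
\end{equation}
This includes the functions $\bF_M$, $M\geq M_T$, of \cite{SO}: they are the
identity on $[-M,M]^d$, and the threshold $M_T$ is introduced there as an upper
bound for $|K(u)|$ \cite[Remark 2.4]{SO}.

\begin{remark}
When $K$ commutes with translations, the drift in \eqref{eq:SDE} equals
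\[
\bF\Big(\frac1N\sum_{k=1}^NK(V^N)(X^{i,N}_t-X^{k,N}_t)\Big),
\]
which is how it is displayed in \cite{SO}. It is then a bounded Lipschitz
function of the positions, so \eqref{eq:SDE} has a unique strong solution. The
form \eqref{eq:SDE} is the one on which the proof in \cite{SO} operates. With
this form, translation invariance is not needed in Case 1, and what follows
applies to any adapted solution.
\end{remark}

\subsection{Statement of the result}

We define the space in which the error is measured, together with a H\"older
exponent $\gamma$:
\begin{itemize}
\item in \textbf{Case 1}, $\tX:=\HH^\alpha_p$, $\|f\|_\tX:=\|f\|_{\alpha,p}$ and
$\gamma:=\lambda-\frac dp$;
\item in \textbf{Case 2}, $\tX:=\HH^\alpha_p\cap\LL^1$,
$\|f\|_\tX:=\|f\|_{\alpha,p}+\|K(f)\|_{\LL^p}$ and $\gamma:=1-\frac dp$.
\end{itemize}
By convention $\|f\|_\tX=\infty$ if $f\notin\tX$.

\begin{theorem}\label{th:main}
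Let Assumption~\ref{assump} hold, let $u$ be a mild solution of \eqref{eq:PDE} on
$[0,T]$, and let $\bF$ satisfy \eqref{eq:F}. There is a constant $C>0$ such that,
for every $N\geq1$,
\begin{equation}\label{eq:main}
\sup_{t\in[0,T]}\EE\big[\|u^N_t-u_t\|_\tX\big]
\leq C\,\EE\big[\|u^N_0-u_0\|_\tX\big]+CN^{-\varrho_*},
\end{equation}
where
\[
\varrho_*:=\min\Big\{\beta\gamma\;;\;
\frac12-\beta\Big(d+\alpha-\frac dp\Big)\Big\}>0.
\]
\end{theorem}

\begin{remark}
Theorem 2.6 of \cite{SO} is the bound \eqref{eq:main} with the exponent
\[
\varrho=\min\Big\{\beta\Big(\lambda-\frac dp\Big)\;;\;
\frac12-\beta\Big(d+\alpha-\frac dp+\delta\Big)\Big\},
\qquad\delta>1-\frac\sigma2,
\]
under the further assumptions that $\varrho>0$ and
$\sup_N\EE[\|u^N_0\|_{\alpha,p}^2]<\infty$. As $\varrho_*\geq\varrho$, it is
contained in Theorem~\ref{th:main}, in both cases.
\end{remark}

\subsection{Examples of applications}

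The following models are taken from \cite[Section 2.4]{SO}, where their
background is discussed.
\begin{enumerate}
\item \textsc{SQG and turbulence models.} Let $d=2$ and
$K=(-\Delta)^{\eta/2}R^\perp$, where $R^\perp=(-R_2,R_1)$ is built from the Riesz
transforms and $0\leq\eta<\alpha-\frac2p$. Case 1 holds with
$\lambda=\alpha-\eta$.
\item \textsc{Burgers equation.} Let $d=1$ and $K(f)=f$. Case 1 holds with
$\lambda=\alpha$.
\item \textsc{Keller--Segel and $2d$ Navier--Stokes equations.} Let
$K(f)=k\ast f$, with $k(x)=-c_d\,x/|x|^d$ and $d\geq2$, or with
$k(x)=x^\perp/(2\pi|x|^2)$ and $d=2$. Then $k\in\LL^1+\LL^p$, and
\eqref{eq:gradK} is the Calder\'on--Zygmund inequality, so Case 2 holds. If the
solution blows up, $T$ is any time before the blow-up.
\end{enumerate}

\section{Preliminaries}\label{sec:prelim}

From here on, $C$ is a deterministic constant whose value may vary. It may depend
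on $T$, $V$, $K$, $\bF$, $\cL$, the exponents and $\sup_{t\leq T}\|u_t\|_\cX$,
but not on $N$, on $t$ or on the initial positions. We write $X^i$ for $X^{i,N}$.

\subsection{Symmetric stable L\'evy processes}\label{sec:levy}

The law of $L^i$ is given by $\EE[e^{\mathrm i\xi\cdot L^i_t}]=e^{-t\psi(\xi)}$,
where
\[
\psi(\xi)=\int_{\RR^d\setminus\{0\}}\big(1-\cos(\xi\cdot z)\big)\,\nu(\dd z).
\]
The L\'evy measure $\nu$ is symmetric, and $\psi$ is homogeneous of degree
$\sigma$. As in \cite{SO}, non-degeneracy means that
$\psi(\xi)\geq C_\sigma|\xi|^\sigma$ for some $C_\sigma>0$; isotropy is not
assumed. Thus $L^i_t$ has an even density
$\rho_t(x)=t^{-d/\sigma}\rho_1(t^{-1/\sigma}x)$, and $e^{t\cL}f=\rho_t\ast f$. It
is classical (see \cite[Section 3]{Priola}) that
\begin{equation}\label{eq:heat}
\|\nabla^k\rho_t\|_{\LL^1}\leq Ct^{-k/\sigma},\qquad k=1,2,\quad t>0.
\end{equation}
Indeed, let $\psi_1$ be the part of $\psi$ coming from $|z|\leq1$. It is smooth,
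its derivatives grow at most linearly, and $\psi-\psi_1$ is bounded. Hence
$e^{-\psi_1}$ is a Schwartz function, and $\rho_1$ is a Schwartz function
convolved with a compound Poisson law. This gives \eqref{eq:heat} for $t=1$, and
scaling gives it for all $t$.

We denote by $\widetilde{\mathcal N}^i$ the compensated jump measure of $L^i$.
Almost surely, $L^i$ and $L^j$ have no common jump time for $i\neq j$: they are
independent, the first has countably many jumps, and the second jumps at a given
time with probability zero.

Finally, let $(m_r)_{r\leq t}$ be a real c\`adl\`ag martingale with $m_0=0$ and
quadratic variation $[m]$. The BDG inequality and Doob's inequality
\cite[Theorem 26.12 and Proposition 7.16]{Kallenberg} give a constant $C_p$,
depending only on $p$, such that
\begin{equation}\label{eq:BDG}
C_p^{-1}\,\EE\big[[m]_t^{p/2}\big]\leq\EE\big[|m_t|^p\big]
\leq C_p\,\EE\big[[m]_t^{p/2}\big].
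\end{equation}

\subsection{The norm of $\tX$ and the semi-group}

In Case 2, $K$ commutes with translations and is bounded on $\cX$. For $f\in\cX$
and a finite signed measure $\pi$, the convolution
$f\ast\pi=\int f(\cdot-y)\,\pi(\dd y)$ is a Bochner integral in $\cX$, so
\begin{equation}\label{eq:commute}
K(f\ast\pi)=K(f)\ast\pi.
\end{equation}
The operator $(I-\Delta)^{\alpha/2}$ has the same property on $\HH^\alpha_p$. The
next proposition gathers the bounds that allow us to treat both cases together.

\begin{proposition}\label{prop}
Let $\theta:=(1+\alpha)/\sigma<1$ and $t\in(0,T]$. Let $f\in\cX$, and let $g$ be
a vector field in $\LL^p$ (in $\LL^1\cap\LL^p$ in Case 2). Then
\begin{gather}
\|K(f)\|_{\sC^\gamma}\leq C\min\big\{\|f\|_\cX\,;\,\|f\|_\tX\big\},
\label{eq:holder}\\
\|e^{t\cL}f\|_\tX\leq\|f\|_\tX,\qquad
\|\dv e^{t\cL}g\|_\tX\leq Ct^{-\theta}\|g\|_{\LL^p},\label{eq:smooth}\\
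\|V^N\|_\tX\leq CN^{\beta(d+\alpha-d/p)}.\label{eq:VN}
\end{gather}
\end{proposition}

\begin{proof}
In Case 1, \eqref{eq:holder} follows from \eqref{eq:sobolev} with $s=\lambda$. In
Case 2, \eqref{eq:interp} and \eqref{eq:sobolev} with $s=1$, together with
\eqref{eq:gradK}, give
$\|K(f)\|_{\sC^\gamma}\leq C(\|K(f)\|_{\LL^p}+\|f\|_{\LL^p})$, and each of the
two norms controls the right-hand side.

The first bound in \eqref{eq:smooth} is Young's inequality combined with
\eqref{eq:commute}. For the second, let
$h:=\dv e^{t\cL}g=\sum_j\partial_j\rho_t\ast g_j$. By \eqref{eq:heat},
\[
\|h\|_{\LL^p}\leq Ct^{-1/\sigma}\|g\|_{\LL^p},\qquad
\|\nabla h\|_{\LL^p}\leq Ct^{-2/\sigma}\|g\|_{\LL^p},
\]
so $\|h\|_{\alpha,p}\leq Ct^{-\theta}\|g\|_{\LL^p}$ by \eqref{eq:interp}. In
Case 2 we also have $K(h)=\sum_j\rho_t\ast\partial_jK(g_j)$, so
$\|K(h)\|_{\LL^p}\leq C\|g\|_{\LL^p}$ by \eqref{eq:gradK}.

Lastly, $\|\nabla^kV^N\|_{\LL^p}=N^{\beta(k+d-d/p)}\|\nabla^kV\|_{\LL^p}$ for
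$k=0,1$. This gives \eqref{eq:VN} by \eqref{eq:interp} and, in Case 2, by
$\|K(V^N)\|_{\LL^p}\leq C(1+\|V^N\|_{\LL^p})$.
\end{proof}

\subsection{The equation for $u^N_t$ in mild form}

Let $b^N_s:=\bF(K(u^N_s))$ be the drift field of the particles. To the $i$-th
particle we attach the random signed measure
\begin{equation}\label{eq:Z}
Z^i_t:=\delta_{X^i_t}-\rho_t(\cdot-X^i_0)
+\int_0^tb^N_s(X^i_s)\cdot\nabla\rho_{t-s}(\cdot-X^i_s)\,\dd s,
\qquad 0<t\leq T,
\end{equation}
with $Z^i_0:=0$, and we set $\cM^N_t:=\frac1N\sum_{i=1}^NZ^i_t$. Since $\bF$ is
bounded and $\sigma>1$, \eqref{eq:heat} gives the deterministic bound
\begin{equation}\label{eq:TV}
\|Z^i_t\|_{\rm TV}\leq2+C\int_0^t(t-s)^{-1/\sigma}\,\dd s\leq C.
\end{equation}
Averaging \eqref{eq:Z} over $i$ and convolving with $V^N$, we get
\begin{equation}\label{eq:mildN}
u^N_t=e^{t\cL}u^N_0
-\int_0^t\dv e^{(t-s)\cL}\big(V^N\ast(b^N_s\mu^N_s)\big)\,\dd s
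+V^N\ast\cM^N_t.
\end{equation}
This identity merely restates the definition of $\cM^N_t$. The dynamics
\eqref{eq:SDE} will be used only in the proof of Lemma~\ref{lem:noise}.

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

Set $w_t:=u^N_t-u_t$ and $\Phi(t):=\EE[\|w_t\|_\tX]$. We may assume that
$\Phi(0)<\infty$. Let $b_s:=K(u_s)=\bF(K(u_s))$, and let
\[
G_s:=V^N\ast(b^N_s\mu^N_s)-b_su_s
\]
be the difference of the two fluxes. Subtracting \eqref{eq:mildu} from
\eqref{eq:mildN} gives
\[
w_t=e^{t\cL}w_0-\int_0^t\dv e^{(t-s)\cL}G_s\,\dd s+V^N\ast\cM^N_t.
\]
We have $|G_s|\leq\|\bF\|_{\LL^\infty}(u^N_s+|u_s|)$, with
$\|u^N_s\|_{\LL^p}\leq\|V^N\|_{\LL^p}$ and $\|u^N_s\|_{\LL^1}=1$. So, for fixed
$N$, the field $G_s$ is bounded in $\LL^p$ (and in $\LL^1$ in Case 2) uniformly
on $[0,T]\times\Omega$. The integral therefore converges in $\HH^\alpha_p$ (and
in $\LL^1$ in Case 2), and \eqref{eq:smooth} yields
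\begin{equation}\label{eq:start}
\|w_t\|_\tX\leq\|w_0\|_\tX
+C\int_0^t\frac{\|G_s\|_{\LL^p}}{(t-s)^\theta}\,\dd s
+\|V^N\ast\cM^N_t\|_\tX.
\end{equation}
Together with \eqref{eq:TV}, this shows that $\Phi$ is bounded on $[0,T]$ for
each $N$.

The last two terms of \eqref{eq:start} are handled by the following lemmas,
proved in Appendix~\ref{sec:app}.

\begin{lemma}\label{lem:flux}
Almost surely, for all $s\in[0,T]$,
\[
\|G_s\|_{\LL^p}\leq C\big(\|w_s\|_\tX+N^{-\beta\gamma}\big).
\]
\end{lemma}

\begin{lemma}\label{lem:noise}
For all $\phi\in\LL^p$ and $t\in[0,T]$,
\[
\EE\big[\|\phi\ast\cM^N_t\|_{\LL^p}^p\big]^{1/p}
\leq CN^{-1/2}\|\phi\|_{\LL^p}.
\]
\end{lemma}

We apply Lemma~\ref{lem:noise} to $(I-\Delta)^{\alpha/2}V^N$ and, in Case 2, to
the components of $K(V^N)$. By \eqref{eq:commute}, Jensen's inequality and
\eqref{eq:VN},
\[
\EE\big[\|V^N\ast\cM^N_t\|_\tX\big]\leq CN^{-1/2}\|V^N\|_\tX
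\leq CN^{-\varrho_*}.
\]
Taking expectations in \eqref{eq:start} and using Lemma~\ref{lem:flux}, we find
\[
\Phi(t)\leq a+C\int_0^t\frac{\Phi(s)}{(t-s)^\theta}\,\dd s,
\qquad a:=\Phi(0)+CN^{-\varrho_*}.
\]
We conclude by the usual Gronwall argument. As $\theta<1$, there is $\kappa>0$,
independent of $N$, such that $C\int_0^Tr^{-\theta}e^{-\kappa r}\,\dd r\leq\frac12$.
The finite number $S:=\sup_{t\leq T}e^{-\kappa t}\Phi(t)$ then satisfies
$S\leq a+S/2$. Hence $\Phi\leq2e^{\kappa T}a$ on $[0,T]$, which is
\eqref{eq:main}. \qed

\appendix
\section{Intermediate lemmas}\label{sec:app}

\subsection{Flux estimate: proof of Lemma \ref{lem:flux}}

We drop the index $s$. Let $A:=\|\bF\|_{\LL^\infty}$, let $R$ be such that $V$
vanishes outside $\{|x|\leq R\}$, and set
\[
D:=\sup\big\{|b^N(y)-b(x)|\;;\;|x-y|\leq RN^{-\beta}\big\}.
\]
We have two bounds on $D$. The first is $D\leq2A$. For the second, we insert
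$b(y)$ and use that $\bF$ is Lipschitz, that $K$ is linear, and
\eqref{eq:holder}:
\begin{equation}\label{eq:D}
D\leq C\|K(w)\|_{\LL^\infty}+\|K(u)\|_{\sC^\gamma}(RN^{-\beta})^\gamma
\leq C\big(\|w\|_\tX+N^{-\beta\gamma}\big).
\end{equation}
Now write
\[
G(x)=\int_{\RR^d}V^N(x-y)\big(b^N(y)-b(x)\big)\,\mu^N(\dd y)+b(x)w(x).
\]
Since $V^N\geq0$, $u^N\leq|u|+|w|$ and $D\leq2A$, we get, pointwise,
\[
|G|\leq D\,u^N+A|w|\leq D\,|u|+3A|w|.
\]
Take $\LL^p$ norms, and use \eqref{eq:D}, $\|u\|_{\LL^p}\leq C$ and
$\|w\|_{\LL^p}\leq\|w\|_\tX$. \qed

\subsection{Martingale estimate: proof of Lemma \ref{lem:noise}}

By \eqref{eq:TV}, both sides of the inequality are continuous in $\phi\in\LL^p$,
so we may assume that $\phi\in C_0^\infty(\RR^d)$. Fix $t\in(0,T]$ and
$x\in\RR^d$, and set
\[
f_s(y):=\big(e^{(t-s)\cL}\phi\big)(x-y),\qquad 0\leq s\leq t.
\]
This function is of class $C^{1,2}_b$, and $\partial_sf_s+\cL f_s=0$ because
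$\nu$ is symmetric. By \eqref{eq:SDE} and It\^o's formula
\cite[Section 4.4]{App}, for $r\leq t$,
\begin{align*}
m^i_r&:=f_r(X^i_r)-f_0(X^i_0)
-\int_0^rb^N_s(X^i_s)\cdot\nabla f_s(X^i_s)\,\dd s\\
&\phantom{:}=\int_0^r\int_{\RR^d\setminus\{0\}}
\big(f_s(X^i_{s-}+z)-f_s(X^i_{s-})\big)\,
\widetilde{\mathcal N}^i(\dd s\,\dd z).
\end{align*}
The first line shows that $m^i$ is bounded and, by \eqref{eq:Z}, that
$m^i_t=(\phi\ast Z^i_t)(x)$. The second shows that $m^i$ is a purely
discontinuous martingale which jumps only when $L^i$ does. Hence $[m^i,m^j]=0$
for $i\neq j$, and $[\sum_im^i]=\sum_i[m^i]$.

We use the upper bound in \eqref{eq:BDG}, then the convexity of
$v\mapsto v^{p/2}$ (recall that $p>2$), and then the lower bound in
\eqref{eq:BDG}:
\begin{align*}
\EE\bigg[\Big|\frac1N\sum_{i=1}^Nm^i_t\Big|^p\bigg]
&\leq\frac{C_p}{N^{p/2}}\,
\EE\bigg[\Big(\frac1N\sum_{i=1}^N[m^i]_t\Big)^{p/2}\bigg]\\
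&\leq\frac{C_p}{N^{p/2}}\,\frac1N\sum_{i=1}^N\EE\big[[m^i]_t^{p/2}\big]
\leq\frac{C_p^2}{N^{p/2}}\,\frac1N\sum_{i=1}^N\EE\big[|m^i_t|^p\big].
\end{align*}
Integrating over $x$, and then using Young's inequality and \eqref{eq:TV}, we
obtain
\[
\EE\big[\|\phi\ast\cM^N_t\|_{\LL^p}^p\big]
\leq\frac{C_p^2}{N^{p/2}}\,\frac1N\sum_{i=1}^N
\EE\big[\|\phi\ast Z^i_t\|_{\LL^p}^p\big]
\leq\frac{C}{N^{p/2}}\,\|\phi\|_{\LL^p}^p,
\]
which proves the lemma. \qed

\end{document}
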